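\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,a4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\sN}{{\mathbb N}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\qed}{\rule{1ex}{1ex}}
\begin{document}
\title{The Fredholm index of locally compact band-dominated
operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short, self-contained proof of the theorem of Rabinovich
and Roch which expresses the Fredholm property and the index of a
locally compact band-dominated perturbation of the identity on
$L^p(\sR)$ through its limit operators. A remote half of the
operator is glued to the opposite half of a limit operator. One
lower bound for the glued operator yields both the Fredholm property
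and the index formula.
\end{abstract}

\section{Introduction} \label{s1}
Fix $1 < p < \infty$ and let $q$ be the conjugate exponent. Functions
are complex-valued, operators are bounded and linear, and $[S,T] :=
ST - TS$. A bounded function is identified with the operator of
multiplication by it on $L^p(\sR)$. We write $\chi_J$ for the
characteristic function of a set $J$, and we put $P :=
\chi_{[0,\infty)}$ and $Q := I - P$. For $m \in \sZ$ and an operator
$T$ on $L^p(\sR)$, let
\[
(U_m f)(x) := f(x-m), \qquad T^{(m)} := U_{-m} T U_m .
\]

We use the terminology of \cite{RaR}. An operator $T$ is {\em
band-dominated} if $\|[T, \varphi(t \, \cdot)]\| \to 0$ as $t
\downarrow 0$ for every bounded and uniformly continuous function
$\varphi$. It is {\em locally compact} if $T \chi_J$ and $\chi_J T$
are compact for all bounded intervals $J$. Given integers $h(n)$ with
$|h(n)| \to \infty$, an operator $T_h$ is the {\em limit operator} of
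$T$ along $h$ if
\[
\|(T^{(h(n))} - T_h) \chi_J\| + \|\chi_J (T^{(h(n))} - T_h)\| \to 0
\]
for all bounded intervals $J$. In particular, $T^{(h(n))} \to T_h$
strongly. (The continuous cut-off functions of \cite{RaR} lead to the
same notions as the $\chi_J$.) The limit operators along sequences
$h(n) \to \pm \infty$ form the sets $\sigma_\pm(T)$. One calls $T$
{\em rich} if every $h$ with $|h(n)| \to \infty$ has a subsequence
along which $T$ has a limit operator.

Let $W_+(T)$ and $W_-(T)$ be the operators $PTP$ on $L^p(\sR_+)$ and
$QTQ$ on $L^p(\sR_-)$, and set $\ind_\pm T := \ind W_\pm(T)$ whenever
these are Fredholm. If $[T,P]$ is compact, then $T$ is a compact
perturbation of $W_-(T) \oplus W_+(T)$. Such a $T$ is therefore
Fredholm exactly when both $W_\pm(T)$ are, and then
\begin{equation} \label{e1}
\ind T = \ind_+ T + \ind_- T .
\end{equation}
Lemma \ref{l3} will show that this applies to all operators in the
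following theorem, which is the main result of \cite{RaR}.

\begin{theo}[Rabinovich, Roch] \label{t1}
Let $K$ be a rich, locally compact, band-dominated operator on
$L^p(\sR)$, and put $A := I + K$. \\[1mm]
$(a)$ For $A$ to be Fredholm it is necessary and sufficient that its
limit operators be invertible, with a common bound for the norms of
the inverses. \\[1mm]
$(b)$ In that case, every choice of $B_+ \in \sigma_+(A)$ and $B_-
\in \sigma_-(A)$ gives
\[
\ind_+ A = \ind_+ B_+, \quad \ind_- A = \ind_- B_-, \quad
\ind A = \ind_+ B_+ + \ind_- B_- .
\]
\end{theo}

The two assertions have different histories. Criteria of type $(a)$
go back to Lange/Rabinovich \cite{LaR}. The general version, due to
Rabinovich/Roch/Silbermann (see \cite[Theorem 2.2.1]{RRS}), is proved
by assembling a regularizer from local inverses. The index formula
was found by Rabinovich/Roch/Roe \cite{RRR} for $l^2(\sZ)$, by means
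of $K$-theory, and Roch \cite{Roc} carried it over to $l^p(\sZ)$. In
\cite{RaR}, Theorem \ref{t1} is reduced to these results by
discretization and by uniform finite-rank approximation of the matrix
entries. Seidel/Silbermann \cite{SS1,SS2} later reached the index
formula through finite sections and a Fredholm theory for operator
sequences; see also the survey \cite{Se1}. Lindner/Seidel \cite{LiS}
showed that the common bound in $(a)$ is automatic.

The proof below needs none of these results, and it requires no
separate argument for the index. If $B \in \sigma_+(A)$, then $A^{(m)}$
is close to $B$ near the origin for suitable large $m$. Hence the
{\em glued operator}
\[
G = A^{(m)} P + B Q
\]
acts on each interval of a given length almost like a limit operator
of $A$. Under the condition in $(a)$, this forces $G$ to be bounded
below, and duality then makes it Fredholm of index zero. The two
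halves of $G$ are essentially $W_+(A)$ and $W_-(B)$. So $W_+(A)$ is
Fredholm, and $\ind_+ A = - \ind_- B = \ind_+ B$.

The tools are not new. Lemma \ref{l2} is a form of the localization
of the lower norm in \cite[Proposition 6]{LiS}, where the averaging
over intervals is credited to Chandler-Wilde, Chonchaiya and Lindner.
Seidel \cite[Section 5]{Se2} used this localization to obtain
semi-Fredholmness from lower bounds for limit operators. The Fej\'er
approximation in Lemma \ref{l3} is standard (compare
\cite[Section 2.1]{RRS}), and cutting and pasting operators is
familiar from the relative index theorem of Gromov/Lawson \cite{GrL}.
Our contribution is to apply the localization to $G$ rather than to
$A$.

Besides Fej\'er's theorem for continuous periodic functions with
values in a Banach space, we take only the following textbook facts
for granted. An operator is Fredholm if and only if it is invertible
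modulo compact operators. It is surjective if and only if its adjoint
is bounded below. Compact perturbations preserve finite codimension
of the range, the Fredholm property and the index.

Section \ref{s2} contains two lemmas on commutators, Section \ref{s3}
the estimate for $G$, and Section \ref{s4} the proof of Theorem
\ref{t1}. The last section, which is not needed for that proof,
recovers the Lindner/Seidel improvement from the same lemmas.

\section{Commutators and lower norms} \label{s2}
The {\em lower norm} of $T$ on an interval $J$ is
\[
\nu(T,J) := \inf \{ \|Tf\| : \|f\| = 1, \; f = \chi_J f \},
\]
and $\nu(T) := \nu(T,\sR)$. The triangle inequality gives
\begin{equation} \label{e2}
|\nu(S,J) - \nu(T,J)| \le \|(S-T) \chi_J\| .
\end{equation}
For $j \in \sZ$ and $N \in \sN$, we call $[j,j+N)$ a {\em window} of
length $N$ and denote its characteristic function by $\chi_{j,N}$.
Every point lies in exactly $N$ windows of length $N$, so that
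\begin{equation} \label{e3}
\frac{1}{N} \sum_{j \in \sZ} \|\chi_{j,N} f\|^p = \|f\|^p .
\end{equation}
Define
\[
\delta_N(T) := \sup_{\|f\| \le 1} \Big( \frac{1}{N} \sum_{j \in \sZ}
\|[T,\chi_{j,N}] f\|^p \Big)^{1/p} .
\]
By Minkowski's inequality and (\ref{e3}), $\delta_N$ is a seminorm
with $\delta_N(T) \le 2 \|T\|$. Since shifts permute the windows, and
since $P$ and $Q$ commute with $\chi_{j,N}$,
\begin{equation} \label{e4}
\delta_N(T^{(m)}) = \delta_N(T) \quad \mbox{and} \quad
\delta_N(SP + TQ) \le \delta_N(S) + \delta_N(T) .
\end{equation}

\begin{lemma} \label{l2}
For every operator $T$ on $L^p(\sR)$ and every $N \in \sN$,
\[
\nu(T) \ge \inf_{j \in \sZ} \nu(T,[j,j+N)) - \delta_N(T) .
\]
\end{lemma}
{\bf Proof.} Let $\|f\| = 1$. From $T \chi_{j,N} f = \chi_{j,N} Tf +
[T,\chi_{j,N}] f$, Minkowski's inequality and (\ref{e3}) we get
\begin{equation} \label{e5}
\Big( \frac{1}{N} \sum_{j \in \sZ} \|T \chi_{j,N} f\|^p \Big)^{1/p}
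\le \|Tf\| + \delta_N(T) .
\end{equation}
Again by (\ref{e3}), the left-hand side is at least $\inf_j
\nu(T,[j,j+N))$. \hfill \qed

\begin{lemma} \label{l3}
Let $A = I + K$ with $K$ locally compact and band-dominated, and let
$T$ be one of the operators $A^{(m)}$ or a limit operator of $A$.
Then $[T,P]$ is compact, and $\delta_N(T) \to 0$ as $N \to \infty$.
\end{lemma}
{\bf Proof.} Put $L := T - I$ and $\pi_j := \chi_{j,1}$. Each $L
\pi_j$ is compact, being one of the compact operators $K^{(m)} \pi_j$
or a norm limit of them.

For $s \in \sR$, let $e_s(x) := e^{is \lfloor x \rfloor}$. We have
$|e_s(x) - e^{isx}| \le |s|$, so the definition of band-dominance with
$\varphi(x) = e^{\pm ix}$ gives $\|[K,e_s]\| \to 0$ as $s \to 0$. A
shift by an integer only multiplies $e_s$ by a unimodular constant.
Hence $\|[K^{(m)},e_s]\| = \|[K,e_s]\|$ and, passing to a strong
limit if necessary, $\|[L,e_s]\| \le \|[K,e_s]\|$. The $2\pi$-periodic
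function $\Phi(s) := e_s L e_{-s}$ is thus norm continuous, because
$\|\Phi(s) - \Phi(t)\| = \|[L,e_{s-t}]\|$. By Fej\'er's theorem, $L =
\Phi(0)$ is a norm limit of linear combinations of the operators
\[
D_k := \frac{1}{2\pi} \int_0^{2\pi} e^{-iks} \, \Phi(s) \, ds,
\qquad k \in \sZ .
\]
The two asserted properties hold for $I$, and they pass to linear
combinations and norm limits (recall that $\delta_N(\cdot) \le 2
\|\cdot\|$). So it suffices to check them for $D_k$.

Integration shows that $\pi_l D_k \pi_j$ equals $\pi_l L \pi_j$ if $l
= j+k$ and vanishes otherwise. Consequently, $\pi_{j+k} D_k = D_k
\pi_j = \pi_{j+k} L \pi_j$, and summing over $j$ gives
\[
[D_k,\chi_J] = D_k (\chi_J - \chi_{J-k})
\]
whenever $J$ is a window or $J = [0,\infty)$. For $J = [0,\infty)$,
the right-hand side is, up to sign, a sum of $|k|$ compact operators
$D_k \pi_j$. As $J$ runs through the windows of length $N$, each
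point belongs to at most $2|k|$ of the symmetric differences of $J$
and $J-k$. Therefore $\delta_N(D_k) \le \|D_k\| \, (2|k|/N)^{1/p} \to
0$. \hfill \qed

\section{The lower norm of a glued operator} \label{s3}

\begin{prop} \label{p4}
Let $A$ be as in Theorem $\ref{t1}$, and suppose that $\nu(C) \ge c >
0$ for all $C \in \sigma_+(A)$. Let $B = A_h$ with $h(n) \to +\infty$,
and put
\[
G_n := A^{(h(n))} P + BQ .
\]
Then $\liminf_{n \to \infty} \nu(G_n) \ge c$.
\end{prop}
{\bf Proof.} Fix $N$. By richness and (\ref{e2}), every sequence of
integers $m \to +\infty$ has a subsequence along which
\[
\nu(A,[m,m+N)) = \nu(A^{(m)},[0,N)) \to \nu(C,[0,N)) \ge c
\]
for some $C \in \sigma_+(A)$. Thus,
\begin{equation} \label{e6}
\liminf_{m \to +\infty} \nu(A,[m,m+N)) \ge c .
\end{equation}
If $j \ge 0$, then $G_n \chi_{j,N} = A^{(h(n))} \chi_{j,N}$, whence
\[
\nu(G_n,[j,j+N)) \ge \inf_{m \ge h(n)} \nu(A,[m,m+N)) .
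\]
If $j < 0$, then $(G_n - B) \chi_{j,N} = (A^{(h(n))} - B) \chi_{0,N}
\chi_{j,N}$, and (\ref{e2}) gives
\[
\nu(G_n,[j,j+N)) \ge c - \|(A^{(h(n))} - B) \chi_{0,N}\| .
\]
Both lower bounds are independent of $j$, and both have lower limit
at least $c$ as $n \to \infty$. Now Lemma \ref{l2} and (\ref{e4})
yield
\[
\liminf_{n \to \infty} \nu(G_n) \ge c - \delta_N(A) - \delta_N(B) .
\]
Let $N \to \infty$ and use Lemma \ref{l3}. \hfill \qed

\section{The Fredholm criterion and the index formula} \label{s4}
We now prove Theorem \ref{t1}. The definitions in Section \ref{s1}
are symmetric with respect to taking adjoints. Hence $A^*$ satisfies
the hypotheses of the theorem on $L^q(\sR)$, and its limit operators
are the operators $(A^*)_h = (A_h)^*$. \\[3mm]
{\bf Necessity in $(a)$.} Let $A$ be Fredholm, choose $R$ such that
$RA - I$ and $AR - I$ are compact, and let $B = A_h$ be a limit
operator. For $f \in L^p(\sR)$, the functions $U_{h(n)} f$ tend
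weakly to zero, so
\[
\|f\| \le \|R\| \, \|A^{(h(n))} f\| + \|(RA - I) U_{h(n)} f\| \to
\|R\| \, \|Bf\| .
\]
Thus $\nu(B) \ge 1/\|R\|$. The same argument for $A^*$ and $R^*$
gives $\nu(B^*) \ge 1/\|R\|$. So $B$ is invertible and $\|B^{-1}\|
\le \|R\|$. \\[3mm]
{\bf Sufficiency in $(a)$, and assertion $(b)$.} Suppose that the
limit operators of $A$ have inverses of norm at most $M$. Then these
operators and their adjoints have lower norm at least $1/M$. Take any
$B = A_h$ with $h(n) \to +\infty$; by richness there is one.
Proposition \ref{p4}, applied to $A$ and to $A^*$, provides an
integer $m = h(n) > 0$ for which the operators
\[
G := A^{(m)} P + BQ \quad \mbox{and} \quad H := P A^{(m)} + QB
\]
satisfy $\nu(G) > 0$ and $\nu(H^*) > 0$. So $G$ is injective and $H$
is surjective. Their difference
\[
G - H = [A^{(m)},P] - [B,P]
\]
is compact by Lemma \ref{l3}. Hence the range of $G$ has finite
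codimension, both operators are Fredholm, and
\[
0 \le \ind H = \ind G \le 0 .
\]

The commutator $[G,P] = [A^{(m)},P] P + [B,P] Q$ is compact, and we
have $W_+(G) = W_+(A^{(m)})$ and $W_-(G) = W_-(B)$. Thus
$W_+(A^{(m)})$ is Fredholm. Formula (\ref{e1}), first for $G$ and
then for the invertible operator $B$, gives
\[
\ind_+ A^{(m)} = - \ind_- B = \ind_+ B .
\]
The shift $U_m$ turns $W_+(A^{(m)})$ into the compression $A'$ of $A$
to $L^p[m,\infty)$. On $L^p[0,m) \oplus L^p[m,\infty)$, the
difference
\[
W_+(A) - (I \oplus A') = \chi_{[0,m)} K P + \chi_{[m,\infty)} K
\chi_{[0,m)}
\]
is compact. Therefore $W_+(A)$ is Fredholm, and $\ind_+ A = \ind_+ B$.

The reflection $x \mapsto -x$ preserves the hypotheses and
interchanges $\sigma_+$ with $\sigma_-$ and $W_+$ with $W_-$. So
$W_-(A)$ is Fredholm as well, and $\ind_- A = \ind_- B$ for every $B
\in \sigma_-(A)$. Since $[A,P]$ is compact, $A$ is Fredholm, and
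(\ref{e1}) gives its index. The proof of Theorem \ref{t1} is
complete. \hfill \qed

\section{Complements} \label{s5}
Richness was used for the index formula only to obtain (\ref{e6}) for
$A$, $A^*$ and their reflections. If $A$ is Fredholm and $R$ is as in
Section \ref{s4}, then $\|(RA - I) \chi_{m,N}\| \to 0$ as $m \to
\infty$, which gives (\ref{e6}) directly with $c = 1/\|R\|$. The
other three cases are alike. So $(b)$ holds for Fredholm operators
$I+K$ with $K$ locally compact and band-dominated but not rich, for
whichever limit operators exist.

Finally, inequality (\ref{e5}) gives a quick proof that the common
bound in $(a)$ can be omitted. The result is a case of the main
theorem of \cite{LiS}, and the idea of finding a position which works
for many window lengths at once is also taken from there.

\begin{prop}[Lindner, Seidel] \label{p5}
Let $A$ be as in Theorem $\ref{t1}$. If all limit operators of $A$
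are invertible, then their inverses are uniformly bounded.
\end{prop}
{\bf Proof.} Suppose not. For each $n$, there are then a limit
operator $C$ and a unit vector $f$ of bounded support with $\|Cf\| <
4^{-n}$. A suitable translate $f_n$ of $f$ vanishes on $[-n,n]$ and
satisfies $\|A f_n\| < 4^{-n}$. By Lemma \ref{l3}, we can choose
$N_k$ with $\delta_{N_k}(A) \le 4^{-k}$.

Fix $n$. For $1 \le k \le n$, call a window $J$ of length $N_k$
{\em $k$-good} if $\|A \chi_J f_n\| < 2^{1-k} \|\chi_J f_n\|$, and
{\em $k$-bad} otherwise. Let $Z_k$ be the set of points lying in no
$k$-good window. Each of them lies in $N_k$ windows which are
$k$-bad, so (\ref{e5}) gives
\[
\|\chi_{Z_k} f_n\|^p \le \frac{1}{N_k} \sum_{J \; k\text{-bad}}
\|\chi_J f_n\|^p \le \big( 2^{k-1} (4^{-n} + 4^{-k}) \big)^p \le
2^{-kp} .
\]
These bounds add up to less than $1 = \|f_n\|^p$. Hence some point
$x_n$ with $|x_n| > n$ lies outside $Z_1 \cup \ldots \cup Z_n$. With
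$g(n) := \lfloor x_n \rfloor$, this implies
\[
\nu(A^{(g(n))},[-N_k,N_k]) < 2^{1-k} \quad \mbox{for all} \; k \le n .
\]
By (\ref{e2}), a limit operator of $A$ along a subsequence of $g$ has
lower norm at most $2^{1-k}$ for every $k$. This contradicts its
invertibility. \hfill \qed

\end{document}
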